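# Exact entropy growth laws for the interacting Aubry-André chain at strong potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a Néel quench in the interacting Aubry-André chain show a slow growth of the entanglement entropy $S$, the number entropy $S_N$ and the Hartley number entropy $S_H$. The fitted rates scale as $D^{-\gamma}$ in the potential strength $D$, with $\gamma\approx3$, and the growth has been attributed to particle transport. We determine this growth for $D\to\infty$ at times $t=D^s$, with $s>2$ arbitrarily large, uniformly in the length and including the infinite chain. We prove that $\gamma=3$ exactly. The averaged entropies rise in steps at the times $D^{\lfloor(3n-5)/2\rfloor}$, $n\ge4$, and we compute every step height. For the golden-ratio frequency the staircases grow like $s^3$ for $S$ and like $s^2$ for $S_N$ and a smoothly cut off $S_H$. The mean square number of transferred particles does not grow at this order.

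## I. Introduction

Whether Anderson localization [1] survives interactions [2] is still debated. A standard signature of many-body localization (MBL) is a logarithmic growth of entanglement, caused by dephasing between frozen particles [3]. When the particle number is conserved, the entanglement entropy of a half chain $A$ splits as $S=S_C+S_N$ [4]. The number entropy $S_N$ is the Shannon entropy of the distribution $p_A(N_A)$ of the particle number in $A$, and $S_C$ is the configurational entropy. Simulations of random chains found $S_N\sim\ln\ln t$, which was read as evidence against localization [5]. Analytical work on random chains includes constructions of quasi-local charges [6] and a proposed path-entropy obstruction to them [7].

Sharifan, Kiefer-Emmanouilidis and Sirker [8] recently studied the golden-ratio Aubry-André chain for $L\le28$ and $D\le20$. They fitted $S\sim\mu\ln t$, $S_N\sim\nu\ln\ln t$ and $S_H\sim\eta\ln\ln t$, and found that all three rates scale approximately as $D^{-3}$. They also found saturation values that increase with $L$. They concluded that particles are slowly transported.

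Other explanations of a growing number entropy exist. Ghosh and Žnidarič used rare two-level resonances [9], and Aceituno Chávez *et al.* found such growth in a model that is localized by construction [10]. Closest to the present work, Faulend, Buljan and Štrkalj attributed it to beats between interacting local oscillations [11]. They used a four-level model whose beat frequency is taken from numerics. On the rigorous side, Sun bounded information propagation in quasiperiodic chains for most frequencies [12]. To our knowledge, none of these works derives $\gamma$ or the growth law from the Aubry-André Hamiltonian.

In this work we derive both, for the model, frequency and initial state of Ref. [8]. The mechanism turns out to be the beats of Ref. [11]. What is new is the proof that all other processes are subleading at every polynomial time scale and every length, together with the exact exponents and amplitudes. The results are asymptotic in $D$. They do not decide whether the infinite chain is localized at fixed $D$.

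Section II defines the model and provides three lemmas. Section III states and proves the results, and Sec. IV compares them with the simulations.

## II. Model and analytical methods

We study spinless fermions on the sites $j=1-L/2,\dots,L/2$, with $L\ge6$ even, open ends and unit hopping:

$$
H=-\sum_b(c_b^\dagger c_{b+1}+\text{h.c.})+V\sum_b(n_b-\tfrac12)(n_{b+1}-\tfrac12)+\sum_jD_j(n_j-\tfrac12). \tag{1}
$$

Here $D_j=D\cos(\omega j+\phi)$ and $\omega=2\pi\beta$. Bond $b$ joins sites $b$ and $b+1$, and bond $0$ separates $A=\{j\le0\}$ from $B=\{j\ge1\}$. We work in the Jordan-Wigner spin representation. The initial state is the Néel state $|\mathrm N\rangle$. The *defect* $|b\rangle$ is the configuration obtained from it by one hop on bond $b$. We assume

$$
V\ne0,\qquad z=e^{i\omega}\ \text{is transcendental over }\mathbb Q(V). \tag{2}
$$

For the golden ratio, $z=(-1)^{2\beta}$ is transcendental by the Gelfond-Schneider theorem. Then (2) holds for every algebraic $V\neq0$, including the value $V=1$ of Ref. [8], and for all but countably many real $V$.

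Besides $S$ and $S_N$ we consider

$$
S_H=\ln\max\Big\{1,\sum_{N_A}f\big(p_A(N_A)\big)\Big\},\qquad Q=\sum_{N_A}p_A(N_A)\,\big(N_A-N_A^{\rm initial}\big)^2 .
$$

The cutoff function $f$ is fixed, smooth and nondecreasing, with $f=0$ on $[0,p_c]$ and $f=1$ on $[2p_c,1]$ for some $0<p_c<1/4$. It replaces the sharp cutoff of Ref. [8]. For $Z\in\{S,S_N,S_H,Q\}$ we average over phase and time:

$$
\overline Z(T)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac1T\int_0^TZ(t)\,dt .
$$

Let $h(p)=-p\ln p$. Let $P$ project on the value of $N_A$ in the defect $|0\rangle$. If this sector has weight $p$ and the initial sector has weight $1-p$, then $S_N$, $S_H$ and $Q$ reduce to functions $F(p)$. These are $h(p)+h(1-p)$, $\ln[f(p)+f(1-p)]$ and $p$, respectively.

Except in Lemma 2, all estimates in the proofs are at fixed $L$. Constants never depend on $D$, $\phi$ or $t$. The inequality $|h(p)-h(p')|\le h(|p-p'|)$, valid for $|p-p'|\le1/2$, has three consequences for $\zeta\ge D^{-5}$:

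- **(C1)** Changing $p_A$ by $O(\zeta)$ changes $S_N$, $S_H$ and $Q$ by $O(\zeta\ln D)$.
- **(C2)** If each $N_A$ component of the state is within $O(\sqrt\zeta)$ of a product vector, then $S_C=O(\zeta\ln D)$.
- **(C3)** Each $Z$ is Hölder continuous in the state with exponent $1/2$.

**Resonant phases.** Put $G=2D|\sin\pi\beta|$ and $\epsilon=1/G$. With $\theta$ a constant shift of $\phi$, we have $D_{b+1}-D_b=G\sin(\theta+\omega b)$. Write the potential energy as $GU(\theta)$. A rearrangement that moves a net number $q_b$ of particles to the right across each bond $b$ changes $U$ by

$$
\sum_bq_b\sin(\theta+\omega b)=\operatorname{Im}\Big[e^{i\theta}\sum_bq_bz^b\Big]. \tag{3}
$$

By (2), for $q\ne0$ this has exactly two zeros in $\theta$, both simple. Let $\Theta$ be the finite set of all such zeros. Given a phase $\theta_*$, a *shell* is the span of all configurations with a given particle number and a given value of $U(\theta_*)$.

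At most one bond $r$ satisfies $\sin(\theta_*+\omega r)=0$. We call it the *dimer*. If there is a dimer, (2) and (3) show that a rearrangement stays within a shell exactly when

$$
q_{r+k}=q_{r-k}\quad\text{for all }k. \tag{4}
$$

We use a standard Schrieffer-Wolff transformation [13]. For bookkeeping, give each bond its own hopping $J_b$ and interaction $V_b$.

**Lemma 1.** *For $\theta$ near $\theta_*$ and small $\epsilon$ there is an anti-Hermitian $W=\epsilon W_1+O(\epsilon^2)$, analytic in $\theta$, $\epsilon J_b$ and $\epsilon V_b$, such that $\tilde H=e^{-W}He^W$ preserves all shells. A monomial of degree $k\geq1$ in the couplings has order $\epsilon^k$ in $W$ and $\epsilon^{k-1}$ in $\tilde H$. Its coefficient vanishes unless its bonds form an interval and, of any two adjacent bonds in that interval, at least one contributes a factor $J_b$. The coefficient acts only on the sites of these bonds, and each $q_b$ has the parity of the power of $J_b$.*

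*Proof.* We solve for a number-conserving $W$ with no matrix elements inside shells. At $\epsilon=0$, the linearization of the off-shell part of $e^{-W}\epsilon He^W$ is $W\mapsto[U,W]$. This map is invertible, so the analytic implicit function theorem applies.

The Taylor coefficients are built from bond terms by commutators, projection on the off-shell part, and inversion of $[U,\cdot]$. The last two operations multiply a term with given $q$ by a scalar, so they preserve supports. If a bond is absent, or if a site has no hopping on either side, the terms to its left and right generate commuting algebras. All mixed commutators then vanish. Finally, each factor $J_b$ changes $q_b$ by $\pm1$. ∎

The operator $W_1$ consists of single hops on the bonds other than the dimer. In particular,

$$
W_1|\mathrm N\rangle=\sum_{b\ne r}\tau_b|b\rangle,\qquad \tau_b^2=1/\sin^2(\theta+\omega b). \tag{5}
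$$

The next lemma removes the dependence on $L$. It uses a nonresonant block as a barrier, as in Refs. [12,14].

**Lemma 2.** *For every $s>0$ there is an $L_0$ such that $Z_L(t)=Z_{L_0}(t)+O(D^{-4})$, uniformly in $L\ge L_0$, $\phi$ and $0\le t\le D^s$. The limit $L\to\infty$ exists.*

*Proof.* Write $H=H_A+H_B+H_{AB}$ and pass to the interaction picture. The factor $e^{-i(H_A+H_B)t}$ changes neither the Schmidt weights nor $p_A$. The generator $H_{AB}(t)$ is a sum of products of evolved operators from sites $0$ and $1$. Consider an operator $\mathcal O$ on site $1$, evolved with $H_B$. The other half is treated alike.

Fix an integer $M$. The resonant phases of a block of $3M$ sites form a finite set, which rotates by $-\omega$ when the block is shifted by one site. We can therefore fix two blocks in $B\setminus\{1\}$ with disjoint resonant sets. Every $\theta$ is at distance at least $c>0$ from one of these sets. For that block the shells are one-dimensional, and Lemma 1 diagonalizes the block Hamiltonian.

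Conjugate $H_B$ with this $e^W$ and discard $O(\epsilon^M)$. The two bonds leaving the block now reach at most $M$ sites into it. Its diagonal terms act on at most $M+1$ consecutive sites. The result is thus a sum of two commuting parts. The first contains everything left of the block, the left connecting bond, and the diagonal terms touching the first $M$ sites. It does not depend on $L$. The second part and $W$ commute with $\mathcal O$. Hence $\mathcal O(t)$ is independent of $L$ up to $O(t\epsilon^M)$.

By the Lieb-Robinson bound [15], passing from $L=2\ell$ to $2\ell+2$ also changes $\mathcal O(t)$ by at most $Ce^{CDt-\ell}$. After padding the shorter chain with two Néel sites, the two interaction-picture states differ by at most
$$\delta_\ell=Ct\min\{t\epsilon^M,e^{CDt-\ell}\}.$$
By Fannes' continuity bound [16], $Z$ changes by at most $C\ell^2\sqrt{\delta_\ell}$. The sum over $\ell$ converges and is $O(D^{4s+3-M/2})$. Take $M\ge8s+14$. ∎

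**Windows.** Let $\Lambda=\ln^2D$. The *window* around $\theta_*\in\Theta$ is the set $\theta=\theta_*+\epsilon x$ with $|x|\le\Lambda$. There, on each shell,

$$
\tilde H=\text{const}+K(x)+O(\epsilon).
$$

The matrix $K(x)$ is the sum of $xU'(\theta_*)$, the interaction, and the hopping on the dimer if there is one. It splits into blocks of size one or two. Let $\mathcal D$ be the block containing $|\mathrm N\rangle$.

If there is a dimer, $\mathcal D$ has detuning $y=V\pm x$, or $V/2\pm x$ on an end bond. Its level splitting and the weights of $|\mathrm N\rangle$ on its two levels are

$$
\Omega=\sqrt{y^2+4},\qquad w_\pm=\tfrac12(1\pm y/\Omega),\qquad w_+w_-=\Omega^{-2}.
$$

With a dimer, put $\lambda=\epsilon^2$ and let $\delta(x)$ be the smallest gap of $\tilde H$ in the Néel shell. Without a dimer, put $\lambda=\epsilon^3$. In that case $\delta(x)$ is the distance from the eigenvalue closest to $\langle\mathrm N|\tilde H|\mathrm N\rangle$ to the other eigenvalues in this shell.

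**Lemma 3.**

*(i) Levels of $K(x)$ in the same shell cross only on a finite set $X$, and they cross with different slopes. Their distance is at least $c\min\{1,\operatorname{dist}(x,X)\}$.*

*(ii) $\tilde H$ couples $\mathcal D$ to the rest of its shell with strength $O(\lambda)$.*

*(iii) The set $\{x:\delta\le u\}$ has measure $O(u)$ for $\lambda\le u\le c$. With a dimer, $\{x:\delta\le\epsilon^{2+a}\}$ has measure $o(\epsilon^2)$ for each $0<a\le1$.*

*Proof.* (i) Without a dimer, level differences are linear in $x$ with nonzero slope. With a dimer, the levels of one block differ by at least $2$, and levels of different blocks differ by $vx+R(x)$. Here $v=\pm\sum_kq_{r+k}\cos k\omega$ is a nonconstant integer polynomial in $\cos\omega$, so it is transcendental over $\mathbb Q(V)$. The function $R$ is real analytic and algebraic, with coefficients in $\mathbb Q(V)$.

At a double zero we would have $xR'(x)=R(x)$ and $v=-R'(x)$. The first equation either holds identically or forces $x$ to be algebraic over $\mathbb Q(V)$. In both cases $v$ would be algebraic over $\mathbb Q(V)$, which is impossible. So the zeros are simple and finite in number. The difference grows linearly at infinity, because $R'(\pm\infty)$ is rational.

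(ii) With a dimer, (4) shows that a term connecting two different blocks spans at least three bonds. It is therefore $O(\epsilon^2)$.

Without a dimer, terms of degree at most three act within four consecutive sites. On four Néel sites the only possible rearrangements are $q=\pm e_b$, $\pm(e_{b-1}+e_{b+1})$ and $\pm(e_{b-1}+e_b+e_{b+1})$, where $e_b$ is a unit vector. They change $U(\theta_*)$ by $\pm\sin(\theta_*+\omega b)$ times $1$, $2\cos\omega$ or $1+2\cos\omega$. None of these vanishes.

(iii) Without a dimer, the level of a configuration $\sigma$ in the Néel shell lies
$$xe^{i\theta_*}\sum_bq_bz^b+Vk_\sigma/2$$
above the Néel level. Here $k_\sigma$ counts neighboring sites with equal occupation. At $x=0$ this vanishes only for the opposite Néel state. Suppose it vanished for two configurations at the same $x\ne0$. By (2) their vectors $q$, and hence their occupation changes, would be positive multiples of each other. These changes lie in $\{0,\pm1\}$, so the configurations coincide.

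The Néel level therefore meets one level at a time. Near a crossing, analytic perturbation theory reduces $\tilde H$ to a $2\times2$ matrix whose diagonal difference has a simple zero. This gives the claim.

With a dimer, drop the $O(\epsilon^2)$ couplings between blocks. The remaining eigenvalues are analytic in $(x,\epsilon)$ and cross transversally by (i). So $\{\delta\le u\}$ is covered by boundedly many intervals of length $O(u+\epsilon^2)$.

For the last claim we use the Remez inequality [17]. It states that $\max_I|\mathcal P|\le(4|I|/|E|)^k\sup_E|\mathcal P|$ for a polynomial $\mathcal P$ of degree at most $k$ and a measurable subset $E$ of an interval $I$.

Truncate the shell Hamiltonian after order $\epsilon^3$. For bounded $x$ this moves the eigenvalues by $O(\epsilon^4)$. For the truncated matrix,
$$\sum_{i<j}(E_i-E_j)^{-2}=\mathcal P_1(x)/\mathcal P_2(x),$$
with polynomials of degree at most some $k$ independent of $\epsilon$. Take the covering intervals for $u=\epsilon^2$, and enlarge each to an interval $I$ of twice their total length. On half of $I$ we have $|\mathcal P_1|\le C\epsilon^{-4}|\mathcal P_2|$. Therefore $\max_I|\mathcal P_1|\le C\epsilon^{-4}\max_I|\mathcal P_2|$. Wherever $\delta\le\epsilon^{2+a}$, it follows that $|\mathcal P_2|\le C\epsilon^{2a}\max_I|\mathcal P_2|$. By the Remez inequality this set has measure $O(\epsilon^{2+2a/k})$. ∎

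## III. Results

### A. Disorder dependence

Define

$$
g_n=\frac1{\sin^2(2\pi\beta n)},\qquad s_n=\Big\lfloor\frac{3n-5}2\Big\rfloor,\qquad M_n=\max\{0,\min(n-1,L-1-n)\}.
$$

Thus $s_3,s_4,s_5,\ldots=2,3,5,6,8,9,\ldots$, and $M_n=n-1$ in the infinite chain.

**Theorem 1.** *Assume (2). Let $2<s<s'<\infty$ differ from all $s_n$, and put $\Delta Z=\overline Z(D^{s'})-\overline Z(D^s)$. As $D\to\infty$, uniformly in $6\le L\le\infty$,*

$$
\Delta S=\frac{4\ln D}{G^3}\sum_{n:\ s<s_n<s'}M_n\,g_n+o(D^{-3}\ln D), \tag{6}
$$

$$
\Delta S_{N,H}=\frac{C_{N,H}}{G^3}\sum_{\substack{n:\ s<s_n<s'\\ n<L/2}}g_n+o(D^{-3}), \tag{7}
$$

$$
\Delta Q=o(D^{-3}). \tag{8}
$$

*Here*
$$C_N=8+\frac8\pi-\frac{64}{\pi^2}\approx4.06 .$$
*The constant $C_H$, given in (14), depends only on the cutoff and is positive for small $p_c$. For each fixed finite $L$ the formulas also hold with $s'=\infty$.*

We draw three consequences before giving the proof.

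*The exponent.* Between the two times, $\ln t$ increases by $(s'-s)\ln D$ and $\ln\ln t$ increases by $\ln(s'/s)$. Consider the rates
$$\mu=\frac{\Delta S}{\Delta\ln t},\qquad \nu=\frac{\Delta S_N}{\Delta\ln\ln t},\qquad \eta=\frac{\Delta S_H}{\Delta\ln\ln t}.$$
Whenever the sums contain a step, and $p_c$ is small, all three are asymptotic to positive constants times $D^{-3}$. So $\gamma=3$, with no logarithmic correction.

*The time dependence.* For the golden ratio, $g_n\asymp\|n\sqrt5\|^{-2}$, where $\|\cdot\|$ is the distance to the nearest integer. Since $\|n\sqrt5\|\ge c/n$, the points $n\sqrt5$ with $0\le n\le R$ are $c/R$ apart modulo one. By Dirichlet's theorem, some $1\le n\le R$ has $\|n\sqrt5\|\le1/R$, and then $n\ge cR$. This gives the classical estimates

$$
\sum_{n\le R}g_n\asymp R^2,\qquad\sum_{n\le R}(n-1)g_n\asymp R^3 .
$$

In the infinite chain the limiting staircases therefore grow like $(\ln t/\ln D)^3$ for $S$, and like $(\ln t/\ln D)^2$ for $S_N$ and $S_H$.

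*The saturation values.* Take $s=5/2$ and $s'=\infty$, and use Lemma 2 at the earlier time. For each sufficiently large fixed $L$,

$$
\overline S_{N,H}(\infty)=\overline S_{N,H}(D^{5/2})\big|_{L=\infty}+\frac{C_{N,H}}{G^3}\sum_{n=4}^{L/2-1}g_n+o(D^{-3}).
$$

For the golden ratio the sum grows like $L^2$. The saturation value of $Q$ does not depend on $L$ at this order.

**Proof of Theorem 1.** By Lemma 2 it suffices to treat each fixed $L$. Below, $T$ is either of the two averaging times, so $1/T=O(\epsilon^{s})$. A window has phase measure $\epsilon\,dx/2\pi$. Inside a window we may therefore discard any error whose integral over $x$ is $o(\epsilon^2)$. We may also discard bounded periodic functions of bounded period, because their averages depend on $T$ only by $O(1/T)$.

*Step 1: phases outside the windows.* Let $\theta_*\in\Theta$ be closest to $\theta$, and put $\kappa=\epsilon/|\theta-\theta_*|$. Then $c\epsilon\le\kappa\le1/\Lambda$. Potential energies differ by at least $c/\kappa$ within a shell and by at least $c/\epsilon$ between shells.

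Label each eigenvector of $H$ by the configuration $\sigma'$ whose potential energy is within $O(1)$ of its eigenvalue. Let $u_{\sigma\sigma'}$ be its components, chosen real. For $\sigma\ne\sigma'$, the eigenvalue equation bounds $u_{\sigma\sigma'}$ by a small factor times the largest component one hop from $\sigma$. The factor is $C\kappa$ within a shell and $C\epsilon$ between shells. Put $\kappa_b=\kappa$ on the dimer and $\kappa_b=\epsilon$ elsewhere. Then

$$
u_{\sigma\sigma'}=\begin{cases}O(\kappa_b),&\sigma,\sigma'\text{ differ by one hop on bond }b,\\ O(\epsilon\kappa),&\sigma,\sigma'\text{ are more than one hop apart.}\end{cases}
$$

For different shells, the second bound follows by applying the estimate twice. Within a shell, a neighbor of $\sigma$ either lies in another shell or differs from $\sigma$ by a dimer hop. In the latter case it is again more than one hop from $\sigma'$. The largest such component $m$ thus obeys $m\le C\kappa(\epsilon+m)$, which proves the bound.

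Insert these bounds into $\langle\sigma|\psi(t)\rangle=\sum_{\sigma'}u_{\sigma\sigma'}u_{\mathrm N\sigma'}e^{-iE_{\sigma'}t}$. The amplitude of $|b\rangle$ is $O(\kappa_b)$, and all amplitudes beyond one hop are $O(\epsilon\kappa)$. In the amplitude of $|0\rangle$, the terms other than $\sigma'=\mathrm N,0$ sum to $O(\epsilon\kappa\max_{b\ne0}\kappa_b)$.

Since $\kappa_b\kappa_{b'}=O(\epsilon\kappa)$ for $b\ne b'$, (C1) and (C2) show that $Z(t)$ equals a function of period $O(\kappa)$ up to $O(\epsilon^2\kappa^2\ln D)$. Integrating over $\theta$, these phases contribute
$$O(\epsilon\ln D/T+\epsilon^3\ln D/\Lambda)=o(\epsilon^3).$$

*Step 2: the state inside a window.* Suppose $\delta\ge\Lambda\lambda$, and put $\alpha=\epsilon^2+\lambda/\delta$. Take an eigenvector of the compression of $\tilde H$ to $\mathcal D$. By Lemma 3(ii) it solves the full eigenvalue equation up to $O(\lambda)$. It is therefore within $O(\lambda/\delta)$ of an exact eigenvector.

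Let $\psi_{\rm per}(t)$ be the projection of $e^{-W}\psi(t)$ on these one or two exact eigenvectors. Then

$$
e^{-W}\psi=\psi_{\rm per}+\xi+\xi' .
$$

The vector $\psi_{\rm per}$ lies in $\mathcal D$ up to $O(\alpha)$. The vector $\xi$ lies in the Néel shell and has norm $O(\alpha)$. It is orthogonal to the exact eigenvectors, so its component in $\mathcal D$ is $O(\alpha^2)$. The vector $\xi'$ is orthogonal to the shell and has norm $O(\epsilon)$.

If the dimer is bond $0$, then $W_1$ commutes with $P$, so $e^{-W}Pe^W=P+O(\epsilon^2)$. Since $P$ preserves $\mathcal D$ and every shell,

$$
\|P\psi\|^2=p_{\rm per}(t)+\|P\xi'\|^2+O(\alpha^2+\epsilon^3), \tag{9}
$$

where $p_{\rm per}=\|Pe^W\psi_{\rm per}\|^2$ is periodic.

*Step 3: the set $\operatorname{dist}(x,X)<\epsilon^{1/2}$ is negligible.* First let $\delta\ge\Lambda\lambda$. The state is then within $O(\epsilon+\alpha)$ of $\mathcal D$. Unless $r=0$, all vectors in $\mathcal D$ are product vectors with the initial $N_A$. If $r=0$, then $\mathcal D$ has one configuration per sector and (9) applies. In both cases $Z$ is periodic up to $O((\epsilon^2+\alpha^2)\ln D)$. By Lemma 3(iii) this error integrates to
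$$O(\epsilon^{5/2}\ln D+\lambda\ln D/\Lambda)=o(\epsilon^2).$$

The set $\delta<\Lambda\lambda$ has measure $O(\Lambda\lambda)$, which is negligible without a dimer. With a dimer, fix $0<a<\min(1,s-2)$ and discard the set $\delta\le\epsilon^{2+a}$, using Lemma 3(iii).

By (4), terms that change an occupation outside the dimer and its two neighboring sites span at least five bonds. They are $O(\epsilon^4)$. Without them, $|\mathrm N\rangle$ lies in an invariant space $\mathcal D\oplus\mathcal D'$, where $\mathcal D'$ has the two neighbors exchanged. For an end bond $\mathcal D'$ is absent. The eigenvectors in this space are within $O(\epsilon^4/\delta)=O(\epsilon)$ of exact ones. Up to a common shift, the four levels of $K$ are

$$
\pm\tfrac12\sqrt{y^2+4},\qquad vx+w\pm\tfrac12\sqrt{(y-2V)^2+4},\qquad w\in\{V/2,V\}.
$$

The two pairs cannot both coincide, since that would require $x=0$ and $w=0$. Any level of $\mathcal D'$ that stays away from those of $\mathcal D$ has overlap $O(\epsilon^2)$ with $|\mathrm N\rangle$. Up to $O(\epsilon)$ and a global phase, the state is thus periodic or has two frequencies. These satisfy $\Omega_1\ge1$ and $\epsilon^{2+a}\le\Omega_2\le C\epsilon^{1/2}$.

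Average first over the fast period and then over the slow one. By (C3), the time average equals the average over the two-torus up to $O(\epsilon^{1/2}+\Omega_2^{1/2}+1/(\Omega_2T))$. This is bounded by a positive power of $\epsilon$. On a set of measure $O(\Lambda\epsilon^2)$ it is negligible.

*Step 4: the remaining state and its phases.* Now $\operatorname{dist}(x,X)\ge\epsilon^{1/2}$. Thus $\alpha=O(\epsilon^{3/2})$, and the eigenvectors of $\tilde H$ and $K$ agree up to $O(\epsilon^{1/2})$.

Expand $|\mathrm N\rangle$ and $|b\rangle$ in eigenvectors of $K$. Evolve each term with the corresponding *exact* eigenvalue $E_\pm$ or $E_{b\pm}$ of $\tilde H$, and call the results $\chi(t)$ and $\chi_b(t)$. Uniformly in time, (5) gives

$$
\xi'=-\epsilon\sum_{b\neq r}\tau_b\chi_b+O(\epsilon^{3/2}),\qquad \psi=\psi_{\mathcal D}+\epsilon W_1\chi+\xi'+O(\epsilon^{3/2}), \tag{10}
$$

where $\psi_{\mathcal D}\in\mathcal D$ and $\psi_{\mathcal D}=\chi+O(\epsilon^{1/2})$. Errors $O(\epsilon^{5/2}\Lambda\ln D)$ in $Z$ are negligible. Without a dimer, (10) makes $Z$ periodic to this accuracy. Only dimer windows remain, and each bond has two of them.

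Let $n=|b-r|$, so that $\tau_b^2\to g_n$. Let $\Omega_{\mathrm N}$ and $\Omega_b$ be the exact splittings of the blocks of $|\mathrm N\rangle$ and $|b\rangle$. We need the joint law, for $t$ uniform in $[0,T]$, of the phases
$$\varphi=\Omega_{\mathrm N}t,\qquad\varphi_b=\Omega_bt,\qquad(E_{b-}-E_-)t.$$
The last frequency is of order $1/\epsilon$. There are three cases:

- For $n=1$ the defect blocks the dimer, and $\varphi_b$ is absent.
- For $n=2$ the defect shifts $y$ by $V$. The limit of $\Omega_b/\Omega_{\mathrm N}$ is then irrational for almost every $x$.
- For $n\ge3$ the two blocks of $K$ agree up to a constant. Theorem 2 below gives $|\Omega_b-\Omega_{\mathrm N}|\asymp\epsilon^{s_n}$ for almost every $x$.

Taking Fourier coefficients shows that, for almost every fixed $x$, the phases become independent and uniform as $D\to\infty$. The only exception is that $\varphi_b=\varphi$ in the limit when $T\epsilon^{s_n}\to0$. The limiting law thus differs between our two times exactly when $s<s_n<s'$. We write $\langle\cdot\rangle$ for averages over uniform phases.

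*Step 5: dimer on the cut.* Put $\bar p=2/\Omega^2$ and $p_0(\varphi)=\bar p(1-\cos\varphi)$. By (10) only two number sectors matter. By (9), their weights are $p$ and $1-p$ with

$$
p=p_{\rm per}+\epsilon^2\sum_{b\ne0}\tau_b^2\|P\chi_b\|^2+O(\epsilon^{5/2}).
$$

Here $p_{\rm per}=p_0(\varphi)+O(\epsilon^{1/2})$ and $\|P\chi_b\|^2=O(\Omega^{-2})$. For $n\ge3$ we have $\|P\chi_b\|^2=p_0(\varphi_b)$.

Subtract the periodic function $F(p_{\rm per})$ and divide by $\epsilon^2$. To pass to the limit, use $|h(p')-h(p)|\le|p'-p|(1+|\ln p|)$. Both $p_{\rm per}$ and $1-p_{\rm per}$ have the form $a_0+a_1\cos(\varphi-\varphi_0)$, with $|a_1|\le a_0$ and $a_0\ge c\,\Omega^{-2}$. They are thus at least $a_0(1-|\cos(\varphi-\varphi_0)|)$. This gives uniform integrability in time, and the bound $C\Omega^{-2}\ln\Omega$ on the time average. The bound is integrable in $x$, so dominated convergence applies.

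Each defect with $s<s_n<s'$ then contributes $\epsilon^2g_n\int dy\,\langle F'(p_0)(\bar p-p_0)\rangle$ to the integral over $x$. For $n<L/2$ there are two defects $b=\pm n$ and two windows, which give

$$
\frac2\pi\,\epsilon^3g_n\int_{-\infty}^\infty dy\,\big\langle F'(p_0)(\bar p-p_0)\big\rangle. \tag{11}
$$

For $Q$ this vanishes. For $S_N$ we use $1-p_0=|w_++w_-e^{i\varphi}|^2$ and

$$
\big\langle\cos\varphi\,\ln|1\pm\rho e^{i\varphi}|^2\big\rangle=\pm\rho,\qquad0\le\rho\le1. \tag{12}
$$

The integrand is $\bar p\,(1+\min w_\pm/\max w_\pm)=1-|y|/\Omega$, and

$$
\int_{-\infty}^\infty\Big(1-\frac{|y|}\Omega\Big)dy=4. \tag{13}
$$

For $S_H$, changing variables from $\varphi$ to $p_0$ gives the coefficient

$$
C_H=\frac2{\pi^2}\int_0^1\frac{F'(p)\,dp}{\sqrt p}\int_{2\bar p>p}\frac{\bar p-p}{\sqrt{2\bar p-p}}\,dy . \tag{14}
$$

The inner integral is negative for $p>1/2$, where $F'\le0$. It is at least $\frac12\int_{2\bar p>p}\sqrt{2\bar p-p}\,dy-\pi$, which tends to $+\infty$ as $p\to0$. For $p<1/2$, $F'$ is nonnegative and supported in $[p_c,2p_c]$. So $C_H>0$ for small $p_c$.

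The configurational entropy is negligible in these windows. Up to $O(\epsilon^{3/2})$, each sector of (10) has the form
$$c_0\,|A\rangle|B\rangle+\epsilon|A'\rangle|B\rangle+\epsilon|A\rangle|B'\rangle .$$
This is always within $O(\epsilon)$ of a product vector, and within $O(\epsilon^{3/2})$ when $|c_0|\ge\epsilon^{1/2}$. Since $|c_0|$ equals $\sqrt{p_0}$ or $\sqrt{1-p_0}$ up to $O(\epsilon^{1/2})$, that condition fails for a fraction $O(\epsilon^{1/2}\Lambda)$ of the time. Now apply (C2).

*Step 6: dimer away from the cut, number distribution.* By (10) the two sectors have weights $p$ and $1-p$ with

$$
p=\epsilon^2u(t)+O(\epsilon^{5/2}),\qquad u=\|PW_1\chi-\tau_0\chi_0\|^2 .
$$

All nonzero frequencies of $u$ exceed $1$, so its average is constant up to $O(1/T)$. These windows therefore contribute nothing to $\Delta Q$ or $\Delta S_H$. This proves (8), and (7) for $S_H$.

For the number entropy, $\epsilon^{-2}S_N=(1+2\ln G)u+h(u)$ up to a negligible error, so only $h(u)$ matters. For large $|y|$, both $\chi$ and $\chi_0$ have a single frequency up to two corrections. One is $O(\Omega^{-2})$ along the initial configuration, and the other is $O(\Omega^{-1})$ orthogonal to it. Hence $u$ is periodic up to $O(\Omega^{-2})$, and dominated convergence applies again.

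For $n=|r|\ge3$ we have
$$u=\tau_0^2\sum_\pm w_\pm\big|1-e^{-i(E_{0\pm}-E_\pm)t}\big|^2 .$$
In the limit, the two phases are equal before the step and independent after it. The increase of $\langle h(u)\rangle$ is therefore $g_n\mathcal I(y)$, where

$$
\mathcal I=\langle h(Y)\rangle-\langle h(u_1)\rangle,\qquad Y=w_+u_1+w_-u_2,\qquad u_i=2-2\cos\varphi_i .
$$

This function is even in $y$. Put $y=2\cot\vartheta$ with $0<\vartheta\le\pi/2$, so that $w_+=\cos^2(\vartheta/2)$. Then
$$d\mathcal I/d\vartheta=\sin\vartheta\,\langle(\cos\varphi_2-\cos\varphi_1)\ln Y\rangle.$$
Apply (12) to $\varphi_1$, and write $k=\tan(\vartheta/2)\,|\sin(\varphi_2/2)|$. This gives

$$
-\langle\cos\varphi_1\ln Y\rangle=\big\langle(\sqrt{1+k^2}-k)^2\big\rangle=\frac{\pi-\vartheta-\sin\vartheta}{\pi w_+}.
$$

The other term follows by $\vartheta\to\pi-\vartheta$. Hence

$$
\frac{d\mathcal I}{d\vartheta}=2\tan\frac\vartheta2+\frac4\pi\Big(\cos\vartheta-\frac\vartheta{\sin\vartheta}\Big).
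$$

Since $\mathcal I=O(\vartheta^2)$ at $\vartheta=0$, integration by parts yields

$$
\int_{-\infty}^\infty\mathcal I\,dy=4\int_0^{\pi/2}\cot\vartheta\,\frac{d\mathcal I}{d\vartheta}\,d\vartheta=8\Big(\frac\pi2-1\Big)+\frac{16}\pi\Big(\frac\pi2-2\Big)=4\pi-\frac{32}\pi .
$$

For $n<L/2$ there are two dimers $r=\pm n$, with two windows each. Together with (11) and (13), this gives $C_N=\frac2\pi(4+4\pi-32/\pi)$ and completes (7).

*Step 7: dimer away from the cut, configurational entropy.* Take $r>0$. The case $r<0$ is symmetric. The component $P\psi$ is a product vector up to $O(\epsilon^{3/2})$.

Write $\chi=|\mathrm N\rangle_A\otimes\chi^B$ and, for $b<0$, $\chi_b=|b\rangle_A\otimes\chi_b^B$. The component of (10) in the initial sector is

$$
|\mathrm N\rangle_A\otimes\big(\chi^B+O(\epsilon^{1/2})\big)+\epsilon\sum_{b<0}\tau_b|b\rangle_A\otimes(\chi^B-\chi_b^B)+O(\epsilon^{3/2}).
$$

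In the second term, the part parallel to the leading $B$ vector only modifies the leading product vector. The orthogonal part determines the other Schmidt coefficients up to $O(\epsilon^{3/2})$. The subleading Schmidt weights thus sum to $\epsilon^2\Sigma+O(\epsilon^{5/2})$, where

$$
\Sigma(t)=\sum_{b<0}\tau_b^2\big(1-|\langle\chi^B|\chi_b^B\rangle|^2\big)=O(\Omega^{-2}).
$$

Consequently
$$S_C=2\epsilon^2\,\Sigma\ln G+O(\epsilon^2\Omega^{-2}\ln\Omega)+O(\epsilon^{5/2}\ln D).$$
The two errors contribute $O(\epsilon^3)$ to $\Delta S$.

For $n=r-b\ge3$, the bracket in $\Sigma$ equals $2w_+w_-[1-\cos(\varphi_b-\varphi)]$. At the step its average rises from $0$ to $2/\Omega^2$, and $\int2\,dy/\Omega^2=\pi$. There are $2M_n$ pairs $(r,b)$ at distance $n$ on opposite sides of the cut, with two windows each. By dominated convergence they contribute

$$
2M_n\cdot2\cdot\frac\epsilon{2\pi}\cdot2\epsilon^2\ln G\cdot\pi g_n=4M_ng_n\,\epsilon^3\ln G .
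$$

Since $\Delta S_N=O(\epsilon^3)$ and $\ln G=\ln D+O(1)$, this proves (6). ∎

### B. Interaction dependence

The step heights in Theorem 1 do not depend on $V$. The interaction enters through the beat frequencies, which we now compute. The proof uses only Sec. II.

**Theorem 2.** *Let $r$ be the dimer, let $n=|b-r|\ge3$, and fix $x\notin X$. Then*

$$
\Omega_b-\Omega_{\mathrm N}=\pm\frac y\Omega\,c_n\,V^{\lfloor n/2\rfloor}\,G^{-s_n}+O(G^{-s_n-1}),
$$

*where $c_n\ne0$ depends only on $\omega$. For even $n$, $c_n=\prod_{k=1}^{n/2-1}2/\sin^3(2k\omega)$.*

*Proof.* Shift and reflect the labels so that $r=0$ and $b=n$. Since $x\notin X$, all levels in a shell are simple and depend analytically on the matrix elements.

We use one counting rule. Suppose the interval of a term contains $k$ consecutive bonds with $q=0$. By Lemma 1, at least $\lfloor k/2\rfloor$ of them carry a hopping, and each such hopping occurs at least twice. The degree on these bonds is therefore at least

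$$
k+\lfloor k/2\rfloor=s_{k+1}+1. \tag{15}
$$

Let $\tilde H_m$ consist of the terms of $\tilde H$ that conserve every $n_j$ with $j>m$. By (4), they change occupations only in $[1-m,m]$. For $m\ge2$, the difference $R_m=\tilde H_m-\tilde H_{m-1}$ spans at least $2m-1$ bonds, so $R_m=O(\epsilon^{2m-2})$. It anticommutes with $(-1)^{n_m}$, while $\tilde H_{m-1}$ commutes with it. The eigenvalue shifts caused by $R_m$ are thus even in $R_m$, and are $O(\epsilon^{4m-4})$. For $m\ge n-1$ this exponent exceeds $s_n$.

For $2\le m\le n-2$, the problems with and without the defect act on the same inner configurations. Up to a constant, they differ only by terms containing all the bonds $m,\dots,n-1$. By (15), $\tilde H_{m-1}$ differs by $O(\epsilon^{s_{n-m+1}})$ between the two problems, and $R_m$ differs by $O(\epsilon^{2m-1+s_{n-m+1}})$. The two eigenvalue shifts therefore differ by $O(\epsilon^{4m-4+s_{n-m+1}})$. This exponent also exceeds $s_n$, because $s_n-s_{n-m+1}\le2(m-1)$.

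It remains to compare the two $2\times2$ dimer matrices of $\tilde H_1$. By (15), their difference starts at order $\epsilon^{s_n}$, up to a constant. The leading monomials involve exactly the bonds $1,\dots,n-1$. Of these, $\lfloor n/2\rfloor$ pairwise nonadjacent bonds carry one factor $V_j$, and the rest carry $J_j^2$. These terms are diagonal. They shift $y$, and hence shift the splitting by $y/\Omega$ times as much.

To evaluate them, set all other couplings to zero. By (4), $\tilde H$ is then diagonal, so its entries are the nondegenerate eigenvalues of the chain $[1,n]$. Up to sign, the shift of $y$ is their mixed difference in the occupations of sites $1$ and $n$.

The bonds carrying $V_j$ cut $[1,n]$ into clusters. Apply the Hellmann-Feynman formula successively to these bonds. The coefficient of $\prod V_j$ then factorizes. Each end cluster gives the expectation value of $n_j-\frac12$ at its inner edge. Each interior cluster, with edge sites $i$ and $j$, gives its static response $\partial^2E/\partial D_i\partial D_j$. For a two-site cluster with hopping cost $\Delta_j=\pm G\sin j\omega$, the second-order energy is $-1/\Delta_j$ and the response is $2/\Delta_j^3$.

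For even $n$ there is only one pattern, with hoppings on the bonds $2,4,\dots,n-2$. This gives the stated product.

For odd $n$ there are several patterns, with end clusters of at most two sites and interior clusters of at most three. Exactly one pattern has a hopping on bond $n-1$. The defect blocks this hop, so the pattern contributes

$$
\pm\frac1{\sin^2((n-1)\omega)}\prod_{j=2,4,\dots,n-3}\frac2{\sin^3j\omega}
$$

to $c_n$. A three-site Néel cluster holds one particle or one hole at its center, so its only denominators are its two hopping costs. All other patterns therefore involve only the denominators $\sin j\omega$ with $j\le n-2$. Thus $c_n$ is a rational function of $z$, with algebraic coefficients, that has a pole at $\omega=\pi/(n-1)$. It is not identically zero, so it cannot vanish at a transcendental $z$. ∎

At fixed $V$ and large $D$, step $n$ thus occurs at $t\sim G^{s_n}/|V|^{\lfloor n/2\rfloor}$. For $n\ge4$ the leading coupling is nonlinear in $V$. It is transmitted by a chain of polarized bonds and decays as $D^{-3/2}$ per site.

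## IV. Conclusions

We have proved that the growth exponent estimated in Ref. [8] is exactly $\gamma=3$ at strong potential, for all lengths and on arbitrarily long polynomial time scales. One factor $1/D$ is the probability that a given bond is resonant. The factor $1/D^2$ is the weight of a defect created by the quench. The two dephase each other, which raises the entropies while the mean square particle transfer stays constant to the same order. In this regime, neither the growth of $S_N$ and $S_H$ nor the increase of their saturation values with $L$ indicates transport. The fitted forms $\ln t$ and $\ln\ln t$ are replaced by the staircases (6) and (7).

For the golden ratio, $g_4\approx33$, while $g_5\approx3.5$, $g_6\approx1.1$ and $g_7\approx1.3$. In short chains the late growth of $S_N$ is therefore dominated by a single step, which requires $L\ge10$. This matches the observation in Ref. [11] that the late growth is absent for $L\le8$ and saturates at a length-independent time for $10\le L\le16$. The next larger step has $n=17$ and $g_{17}\approx586$. It requires $L\ge36$ and $t\sim D^{23}$. The independence of the step heights from $V$ is consistent with the weak interaction dependence of $\mu$ and $\nu$ in Ref. [8].

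The results have three limitations. The error terms are not explicit, so we claim no quantitative accuracy at $D\le20$. For $S_H$ the cutoff is held fixed as $D\to\infty$, whereas the cutoff $10^{-10}$ of Ref. [8] retains several additional sectors at the simulated potentials. Finally, the limit $t\to\infty$ of the infinite chain at fixed $D$ remains open.
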